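\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\src}{src}
\DeclareMathOperator{\snk}{snk}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmax}{argmax}

\title{Poset topology of graph associahedra via tropical segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

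\begin{abstract}
Barnard and McConville computed the M\"obius function of the poset of maximal tubings of a graph when this poset is a lattice, and conjectured that their formula holds for every graph. We prove their conjecture in a topological form: an open interval is homotopy equivalent to a sphere if it comes from a face of the graph associahedron, and is contractible otherwise. Our proof uses tropical line segments in the normal fan. The same method describes the homotopy type of every interval of every hypergraphic poset. For nestohedra only balls and spheres occur, while for hypergraphs with edges of size at most three an iterated suspension of any finite complex occurs.
\end{abstract}

\section{Introduction}

In \cite{BM}, Barnard and McConville studied a partial order $L_G$ on the \textbf{maximal tubings} of a graph $G$ with vertex set $[n]$. This order, due to Forcey \cite{Forcey} and Ronco \cite{Ronco}, has the graph of the \textbf{graph associahedron} $P_G$ as its Hasse diagram. Complete graphs give weak order on permutations and paths give the Tamari lattice, but in general $L_G$ is not a lattice. Barnard and McConville showed that the vertices of each face of $P_G$ form an interval of $L_G$. When $L_G$ is a lattice, they deduced from work of Hersh \cite{Hersh} that the M\"obius function is $(-1)^d$ on the interval of a $d$-dimensional face and is $0$ on all other intervals. They conjectured that this holds for all graphs \cite[Corollary 2.21 and the text following it]{BM}.

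We prove their conjecture in the following stronger form.

\begin{theorem}\label{thm:intrograph}
Let $G$ be any graph on $[n]$ and let $T\prec Z$ in $L_G$. If $[T,Z]$ is the vertex set of a $d$-dimensional face of $P_G$, then the open interval $(T,Z)$ is homotopy equivalent to $\Sp^{d-2}$. Otherwise it is contractible.
\end{theorem}

This is proved as \cref{thm:graph}, which also says how to tell the two cases apart from the trees encoding $T$ and $Z$. Graph associahedra are nestohedra, and nestohedra are \textbf{hypergraphic polytopes}, that is, Minkowski sums of coordinate simplices. The oriented graph of any such polytope generates a \textbf{hypergraphic poset} \cite{BP}, and our method applies to all of these.

\begin{theorem}\label{thm:introhyper}
Let $u\prec v$ in the poset of a hypergraphic polytope $P$.
\begin{enumerate}
\item[(i)] If no face of $P$ has source $u$ and sink $v$, then $(u,v)$ is contractible.
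\item[(ii)] Otherwise there is a smallest such face. If $d$ is its dimension and $\Lambda$ is the poset of the other such faces, then $(u,v)$ is homotopy equivalent to the join $\Sp^{d-2}*\Delta(\Lambda)$.
\item[(iii)] If $P$ is a nestohedron, then $(u,v)$ is contractible or homotopy equivalent to a sphere.
\end{enumerate}
Moreover, every finite simplicial complex has an iterated suspension that is homotopy equivalent to an open interval in the poset of a hypergraph with edges of size at most three.
\end{theorem}

The four assertions are \cref{cor:mobius}, \cref{thm:join}, \cref{thm:nesto} and \cref{thm:universal}. Parts (i) and (ii) hold for a larger class of generalized permutahedra which is closed under Minkowski sums. They do not hold for all generalized permutahedra (\cref{ex:matroid}).

A related work is Lacina's treatment of $s$-weak order and the $s$-Tamari lattice \cite{Lacina}, which uses the SB-labelings of Hersh and M\'esz\'aros \cite{HM}. Lacina indexes each tree rotation by the vertex that it moves, computes the inversions added by rotations, and concludes that an interval is a sphere exactly when its top is obtained by combining rotations of its bottom tree. Our criterion for graphs is similar, with the top vertices of tubes in place of inversions. In a lattice, rotations are combined by taking a join. Without joins, two rotations of $T$ may lie below $Z$ although the result of performing them together does not. We show that the sets of rotations which can be performed together below $Z$ nevertheless form a contractible complex. The contraction runs along tropical line segments in the sense of \cite{DS}.

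Several special cases were known. Weak order is due to Bj\"orner \cite{BjWeak} and the Tamari lattice to Bj\"orner and Wachs \cite{BW}. The theorem of Edelman and Walker on posets of regions \cite{EW} covers hypergraphs with edges of size two, where only balls and spheres occur. Hersh \cite{Hersh} treated simple polytopes whose oriented graph is the Hasse diagram of a lattice, and Gaetz and Hersh \cite{GH} extended this to Bruhat interval polytopes. Both of these last two papers depend on the lattice property. We borrow from them the use of sinks of faces as ``pseudo-joins''. For arbitrary hypergraphs, G\'elinas \cite{Gelinas} described the order relation. We use his description, and a short proof of it comes out of our argument.

\cref{sec:background} collects what we need on posets, polytopes, tubings and SB-labelings. \cref{sec:graph} contains the contraction argument and the proof of \cref{thm:intrograph}. \cref{sec:hyper} completes the proof of \cref{thm:introhyper}.

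\section{Background}\label{sec:background}

\subsection{Background on posets}

All posets are finite. The \textbf{order complex} $\Delta(Q)$ of a poset $Q$ has the chains of $Q$ as its faces, and topological statements about $Q$ refer to $\Delta(Q)$. We write $\Delta(u,v)$ for the order complex of an open interval, so that $\mu(u,v)=\tilde\chi(\Delta(u,v))$ for $u\prec v$. The empty complex is the sphere $\Sp^{-1}$, the symbol $*$ denotes the join of spaces, and $\Sigma X=\Sp^0*X$. We use four standard facts; see \cite[Section 10]{BjTop}, \cite[Corollary 4G.3]{Hatcher} and \cite[Propositions 1.6 and 1.9]{Quillen}.

\begin{enumerate}
\item[(T1)] \emph{Fiber lemma.} If $f:Q\to R$ is order preserving and $f^{-1}(R_{\preceq r})$ is contractible for every $r\in R$, then $\Delta(Q)\simeq\Delta(R)$.
\item[(T2)] \emph{Nerve theorem.} Take a finite cover of a metrizable space by open sets, or of a simplicial complex by subcomplexes. If all nonempty intersections of members are contractible, then the space is homotopy equivalent to the nerve of the cover.
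\item[(T3)] A union of two contractible subcomplexes is homotopy equivalent to the suspension of their intersection.
\item[(T4)] If $Q$ and $R$ have minimum elements, then $\Delta((Q\times R)\setminus\hat0)$ is homeomorphic to $\Delta(Q\setminus\hat0)*\Delta(R\setminus\hat0)$.
\end{enumerate}

\subsection{Background on generalized permutahedra}

A \textbf{generalized permutahedron} is a polytope $P\subset\R^n$ each of whose edges is parallel to some $e_i-e_j$. Orient the edges so that the inner product with $c=(n,n-1,\dots,1)$ increases. Let $L(P)$ be the poset on the vertices in which $u\preceq v$ when there is a directed path from $u$ to $v$. Each nonempty face $F$ has a unique \textbf{source} $\src F$ and a unique \textbf{sink} $\snk F$, and $\src F\preceq w\preceq\snk F$ for every vertex $w$ of $F$.

For $p\in\R^n$, let $P^p$ be the face on which $\langle p,\cdot\rangle$ is maximal, and put
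\[
\alpha(p)=\src P^p,\qquad \omega(p)=\snk P^p .
\]
For $t\in\R$ we abbreviate $p+(t,\dots,t)$ to $p+t$. The following facts about normal fans are elementary.

\begin{enumerate}
\item[(N1)] $P^{p+t}=P^p$.
\item[(N2)] $P^{p'}\subseteq P^p$ for all $p'$ near $p$. For small $\eps>0$ we have $P^{p-\eps c}=\{\alpha(p)\}$ and $P^{p+\eps c}=\{\omega(p)\}$.
\item[(N3)] If $P^p\cap P^q\neq\emptyset$, then $P^{(1-s)p+sq}=P^p\cap P^q$ for $0<s<1$.
\item[(N4)] For a vertex $u$, let $E(u)$ be the set of pairs $(i,j)$ such that some edge at $u$ points away from $u$ in the direction $e_j-e_i$. The \textbf{normal cone} $N(u)=\{p\mid u\in P^p\}$ is defined by the inequalities $p_i\geq p_j$ for $(i,j)\in E(u)$. For $p\in N(u)$, the edge given by $(i,j)$ lies in $P^p$ if and only if $p_i=p_j$.
\end{enumerate}

The faces of $P$ properly containing $\{u\}$ correspond to the nonempty faces of the vertex figure of $P$ at $u$. In particular, a face $F\ni u$ lies in every face that contains $u$ and all edges of $F$ at $u$.

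\subsection{Background on hypergraphic posets and tubings}

A \textbf{hypergraph} $\cH$ is a set of nonempty subsets of $[n]$. Its \textbf{hypergraphic polytope} is the generalized permutahedron
\[
P_\cH=\sum_{I\in\cH}\triangle_I,\qquad \triangle_I=\conv\{e_i\mid i\in I\},
\]
and its \textbf{hypergraphic poset} is $L(P_\cH)$. Let $\argmax_I p$ be the set of $i\in I$ at which $p_i$ is largest. Then $P_\cH^{\,p}=\sum_I\triangle_{\argmax_I p}$, and one face lies in another if and only if this holds in each summand. A vertex $u$ is thus a sum $\sum_I e_{u(I)}$, and we call $u(I)\in I$ the \textbf{top} of $I$ in $u$. By (N2),
\begin{equation}\label{eq:tops}
\alpha(p)(I)=\max(\argmax_I p),\qquad \omega(p)(I)=\min(\argmax_I p).
\end{equation}

A \textbf{building set} is a hypergraph $\cB$ that contains all singletons and contains the union of any two intersecting members. In this case $P_\cB$ is a \textbf{nestohedron}. We need the following description of its vertices.

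\begin{proposition}[{\cite[Section 7]{Postnikov}, \cite[Section 8]{PRW}}]\label{prop:forests}
The polytope $P_\cB$ is simple. Its vertices are indexed by certain rooted forests $T$ on $[n]$, the \textbf{$\cB$-forests}. Writing $\pa(a)$ for the parent of $a$ in $T$,
\[
N(T)=\{p\mid p_a\leq p_{\pa(a)}\text{ for every non-root }a\}.
\]
For $I\in\cB$, the top $T(I)$ is an ancestor in $T$ of all other elements of $I$.
\end{proposition}

We identify a non-root vertex $a$ with the edge of $T$ from $a$ to $\pa(a)$. The faces containing $T$ then correspond to the sets $S$ of edges of $T$. Namely, $F_T(S)$ is the face $P_\cB^{\,p}$ for any $p\in N(T)$ that has $p_a=p_{\pa(a)}$ exactly for $a\in S$. It has dimension $|S|$, and $F_T(S')\subseteq F_T(S)$ if and only if $S'\subseteq S$. The edge $F_T(\{a\})$ is the \textbf{rotation} of $T$ at $a$, and it leaves $T$ in the direction $e_a-e_{\pa(a)}$.

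\begin{definition}\label{def:ascent}
A non-root vertex $a$ is an \textbf{ascent} of $T$ if $a<\pa(a)$. For a set $S$ of ascents, the \textbf{simultaneous rotation} of $T$ along $S$ is $T_S=\snk F_T(S)$.
\end{definition}

The faces with source $T$ are exactly the faces $F_T(S)$ for which $S$ consists of ascents.

A \textbf{tube} of a graph $G$ on $[n]$ is a nonempty vertex set inducing a connected subgraph. The tubes form a building set, whose nestohedron is $P_G$, and $L_G=L(P_G)$. Let $T^a$ consist of $a$ and its descendants in $T$. The forests of \cref{prop:forests} are now the \textbf{$G$-forests}: every $T^a$ is a tube, and $T^a\cup T^b$ is not a tube when $a$ and $b$ are incomparable in $T$. A \textbf{tubing} is a set of tubes any two of which are nested or have disconnected union. The maximal tubings are the sets $\{T^a\mid a\in[n]\}$. A tubing $\mathcal X$ containing all components of $G$ corresponds to a face of dimension $n-|\mathcal X|$, whose vertices are the maximal tubings containing $\mathcal X$; see \cite[Section 2]{BM}.

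\begin{theorem}[{\cite[Section 2.4]{BM}}]\label{thm:nrc}
The vertex set of a face $F$ of $P_G$ is the interval $[\src F,\snk F]$ of $L_G$.
\end{theorem}

\subsection{Background on SB-labelings}

An edge labeling of a finite lattice is an \textbf{SB-labeling} \cite{HM} if, whenever distinct elements $v$ and $w$ cover $u$, these two covers have different labels, and every saturated chain from $u$ to $v\vee w$ uses both of these labels and no others. Hersh and M\'esz\'aros proved that $\Delta(u,v)$ is then a homotopy sphere if $v$ is a join of atoms of $[u,v]$, and is contractible otherwise. Two properties lie behind this:
\begin{enumerate}
\item[(SB1)] the nonempty sets of covers of $u$ whose join lies weakly below $v$ form a simplex;
\item[(SB2)] different sets of covers of $u$ have different joins.
\end{enumerate}
The first holds in any lattice, and the labels supply the second. Lacina \cite{Lacina} obtained SB-labelings by labeling a tree rotation with the vertex that is moved. This labeling does not carry over verbatim, even when $L_G$ is a lattice.

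\begin{example}
Let $G$ have edges $\{1,2\}$ and $\{1,3\}$, so that $L_G$ is a pentagon. Its minimum is the path with root $3$, child $2$ and grandchild $1$, which has ascents $1$ and $2$. Rotating twice at $1$ already reaches the maximum, so one maximal chain never uses the label $2$.
\end{example}

We also index rotations by moved vertices, but prove versions of (SB1) and (SB2) directly, with simultaneous rotations in place of joins.

\section{Intervals in the poset of maximal tubings}\label{sec:graph}

This section builds up to \cref{thm:graph}. The substitute for (SB1) is \cref{thm:contractible}, and the substitute for (SB2) is \cref{lem:distinct}. Only the latter is special to graphs, so we prove the former under the one hypothesis that it needs. Write $p\oplus q$ for the coordinatewise maximum of $p,q\in\R^n$.

\begin{definition}\label{def:maxclosed}
A generalized permutahedron $P$ is \textbf{max-closed} if, for every vertex $w$, each of the sets $\{p\mid\omega(p)\succeq w\}$ and $\{p\mid\omega(p)\preceq w\}$ is closed under $\oplus$.
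\end{definition}

Given $q\in\R^n$, we put
\[
p(t)=p\oplus(q+t),\qquad t_0(p)=\min_k\,(p_k-q_k).
\]
The point $q$ will be clear from context. We have $p(t)=p$ for $t\leq t_0(p)$ and $p(t)=q+t$ for large $t$. Thus $p(t)$ traverses the \textbf{tropical segment} from $p$ to $q$. Our first lemma says that, for a max-closed polytope, a tropical segment between comparable points moves upward in $L(P)$ and never overshoots.

\begin{lemma}\label{lem:monotone}
Let $P$ be max-closed, and suppose $\alpha(p)\preceq\alpha(q)$ and $\omega(p)\preceq\omega(q)$. Then for all $t\leq t'$,
\[
\alpha(p)\preceq\alpha(p(t))\qquad\text{and}\qquad
\omega(p)\preceq\omega(p(t))\preceq\omega(p(t'))\preceq\omega(q).
\]
\end{lemma}

\begin{proof}
By (N1), $\omega(q+t)=\omega(q)$, so \cref{def:maxclosed} gives $\omega(p)\preceq\omega(p(t))\preceq\omega(q)$. Since $p(t')=p(t)\oplus(q+t')$, the same argument with $p(t)$ in place of $p$ gives $\omega(p(t))\preceq\omega(p(t'))\preceq\omega(q)$. Finally,
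\[
p(t)-\eps c=(p-\eps c)\oplus(q+t-\eps c).
\]
For small $\eps>0$, the values of $\omega$ at these three points are $\alpha(p(t))$, $\alpha(p)$ and $\alpha(q)$ by (N2). Hence $\alpha(p)\preceq\alpha(p(t))$.
\end{proof}

Next we compute when a tropical segment leaves a normal cone. It leaves only once, at a time that depends continuously on the starting point.

\begin{lemma}\label{lem:exit}
Let $u$ be a vertex of a generalized permutahedron $P$ and let $q\notin N(u)$. For $p\in N(u)$ define
\[
t_1(p)=\min\{p_i-q_j\mid (i,j)\in E(u),\ q_i<q_j\}.
\]
Then $p(t)\in N(u)$ if and only if $t\leq t_1(p)$. Moreover, $t_0(p)\leq t_1(p)$, and the face $P^{p(t_1(p))}$ properly contains $\{u\}$.
\end{lemma}

\begin{proof}
The minimum is over a nonempty set because $q\notin N(u)$. For $(i,j)\in E(u)$ we have $p_i\geq p_j$, so the inequality $p(t)_i\geq p(t)_j$ is equivalent to $\max(p_i,q_i+t)\geq q_j+t$. This always holds if $q_i\geq q_j$. If $q_i<q_j$, it holds exactly when $t\leq p_i-q_j$. The first claim follows from (N4). Since $p(t_0(p))=p\in N(u)$, we get $t_0(p)\leq t_1(p)$. The point $p(t_1(p))$ lies on the boundary of $N(u)$, whereas $\{r\mid P^r=\{u\}\}$ is open by (N2). This gives the last claim.
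\end{proof}

These two lemmas let us build directed paths in a Minkowski sum from directed paths in the summands. Recall that each vertex $u$ of $P_1+P_2$ is uniquely a sum $u_1+u_2$ of vertices of $P_1$ and $P_2$. The ``only if'' direction below is also in \cite[Section 2.4]{BM}.

\begin{lemma}\label{lem:sum}
Let $P_1$ and $P_2$ be max-closed and let $P=P_1+P_2$. Then $u\preceq v$ in $L(P)$ if and only if $u_k\preceq v_k$ in $L(P_k)$ for $k=1,2$. Consequently $P$ is max-closed.
\end{lemma}

\begin{proof}
Write $\alpha_k,\omega_k$ for the maps belonging to $P_k$. Since $P^p=P_1^p+P_2^p$, we have $\alpha(p)_k=\alpha_k(p)$ and $\omega(p)_k=\omega_k(p)$. An edge $P^p$ is directed from $\alpha(p)$ to $\omega(p)$, and $\alpha_k(p)\preceq\omega_k(p)$. This proves ``only if''.

For the converse we use downward induction on $\langle c,u\rangle$. Suppose $u_k\preceq v_k$ for $k=1,2$ and $u\neq v$. Choose $p,q$ with $P^p=\{u\}$ and $P^q=\{v\}$, and let $r=p(t_1(p))$. By \cref{lem:monotone} applied to $P_k$, we have $u_k\preceq\alpha_k(r)$ and $\omega_k(r)\preceq v_k$. By \cref{lem:exit}, $u\in P^r$. Hence $u_k\in P_k^r$, which forces $\alpha_k(r)=u_k$. So $P^r$ has source $u$ and positive dimension, and $w=\omega(r)$ satisfies $u\prec w$ and $w_k\preceq v_k$. By induction $w\preceq v$, and therefore $u\preceq v$.

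It follows that $\{p\mid \omega(p)\succeq w\}$ is the intersection of the two sets $\{p\mid\omega_k(p)\succeq w_k\}$, and likewise for $\preceq$. So $P$ is max-closed.
\end{proof}

The second statement of the next corollary is G\'elinas' theorem \cite{Gelinas}, in our convention for the orientation.

\begin{corollary}\label{cor:hyper}
Every hypergraphic polytope $P_\cH$ is max-closed. In $L(P_\cH)$ we have $u\preceq v$ if and only if $u(I)\geq v(I)$ for all $I\in\cH$.
\end{corollary}

\begin{proof}
The poset $L(\triangle_I)$ is the chain in which $e_j\preceq e_i$ when $j\geq i$. The set $\argmax_I(p\oplus q)$ is $\argmax_I p$, or $\argmax_I q$, or their union. By \eqref{eq:tops}, $\omega(p\oplus q)\in\{\omega(p),\omega(q)\}$ for the simplex $\triangle_I$, so it is max-closed. Now apply \cref{lem:sum} repeatedly.
\end{proof}

We now define the object that replaces the simplex in (SB1). For a nestohedron it consists of the nonempty sets $S$ of ascents of $T$ with $T_S\preceq Z$.

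\begin{definition}\label{def:K}
For $u\prec v$ in $L(P)$, let $K(u,v)$ be the set of faces $F$ with $\src F=u$ and $u\prec\snk F\preceq v$, ordered by inclusion. Let $K^\circ(u,v)$ be the subposet of those $F$ with $\snk F\neq v$.
\end{definition}

Call a set $A$ of faces an \textbf{ideal at $u$} if it is a lower ideal in the poset of faces properly containing $\{u\}$. It is then the face poset of a polytopal complex in the vertex figure at $u$, with a cell of dimension $\dim F-1$ for each $F\in A$. Both $K(u,v)$ and $K^\circ(u,v)$ are ideals at $u$. To work with tropical segments, we move such an ideal into the normal fan.

\begin{lemma}\label{lem:dual}
If $A$ is an ideal at $u$, then $Y(A)=\{p\in\R^n\mid P^p\in A\}$ is homotopy equivalent to $\Delta(A)$.
\end{lemma}

\begin{proof}
For $F\in A$ let $Y_F=\{p\in Y(A)\mid P^p\subseteq F\}$. By (N2) this set is open in $Y(A)$. By (N3) it is star-shaped about any $q$ with $P^q=F$. An intersection $Y_{F_1}\cap\dots\cap Y_{F_m}$ is empty if $\bigcap F_i=\{u\}$, and is $Y_{\bigcap F_i}$ otherwise. The cones $\Delta(A_{\subseteq F})$ cover $\Delta(A)$ and intersect by the same rule. The two covers have the same nerve, so (T2) applies.
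\end{proof}

The next theorem is the central step. The idea is to push points of $N(u)$ along tropical segments toward $N(v)$ until they are about to leave $N(u)$. This maps a convex set onto a part of $Y(K(u,v))$, and points that start in $Y(K(u,v))$ stay there throughout.

\begin{theorem}\label{thm:contractible}
If $P$ is max-closed and $u\prec v$, then $K(u,v)$ is contractible.
\end{theorem}

\begin{proof}
Let
\[
X=\{p\mid \alpha(p)=u,\ \omega(p)\preceq v\},\qquad Y=\{p\in X\mid \omega(p)\neq u\}.
\]
Then $Y=Y(K(u,v))$, so by \cref{lem:dual} it suffices to contract $Y$. The set $X$ contains every $p$ with $P^p=\{u\}$, so it is nonempty. It is convex by (N3), because the intersection of two faces with source $u$ and sink $\preceq v$ is again such a face.

Fix $q$ with $P^q=\{v\}$, and note that $q\notin N(u)$. For $p\in X$ and $0\leq s\leq1$ put
\[
h_s(p)=p\big((1-s)\,t_0(p)+s\,t_1(p)\big).
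\]
This is continuous in $(p,s)$, and $h_0(p)=p$. By \cref{lem:exit}, $u\in P^{h_s(p)}$. By \cref{lem:monotone}, $u\preceq\alpha(h_s(p))$ and $\omega(p)\preceq\omega(h_s(p))\preceq v$. The first two of these facts give $\alpha(h_s(p))=u$. Hence $h_s(X)\subseteq X$, and also $h_s(Y)\subseteq Y$. By the last claim of \cref{lem:exit}, $h_1(X)\subseteq Y$.

In particular $Y$ is nonempty. Its identity map is homotopic, within $Y$, to the composite of the inclusion $Y\subseteq X$ with $h_1:X\to Y$. This composite is null-homotopic because $X$ is convex.
\end{proof}

We can now pass from faces to intervals.

\begin{corollary}\label{cor:mobius}
Let $P$ be max-closed and $u\prec v$. Then $\Delta(u,v)\simeq\Delta(K^\circ(u,v))$. In particular, $\Delta(u,v)$ is contractible if no face has source $u$ and sink $v$. In all cases,
\[
\mu(u,v)=\sum_{F:\ \src F=u,\ \snk F=v}(-1)^{\dim F}.
\]
\end{corollary}

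\begin{proof}
The map $\snk:K^\circ(u,v)\to(u,v)$ is order preserving. For $w\in(u,v)$, the preimage of $(u,w]$ is $K(u,w)$, which is contractible by \cref{thm:contractible}. So (T1) gives the equivalence. The faces in $K(u,v)\setminus K^\circ(u,v)$ are those with source $u$ and sink $v$. If there are none, then $K^\circ(u,v)=K(u,v)$ is contractible. In general, counting cells in the vertex figure gives
\[
0=\tilde\chi(K(u,v))=\tilde\chi(K^\circ(u,v))+\sum_{F:\ \src F=u,\ \snk F=v}(-1)^{\dim F-1}.\qedhere
\]
\end{proof}

It remains to understand the faces with a given source and sink. We first compute how a simultaneous rotation changes tops. This plays the role of the computation of added inversions in \cite{Lacina}. For a $\cB$-forest $T$, a set $S$ of its edges and $I\in\cB$, let $I_S$ be the set of $i\in I$ such that all edges on the path from $i$ up to $T(I)$ lie in $S$. In particular $T(I)\in I_S$.

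\begin{lemma}\label{lem:rotation}
The face $F_T(S)$ has source with tops $\max I_S$ and sink with tops $\min I_S$, for $I\in\cB$.
\end{lemma}

\begin{proof}
Take $p\in N(T)$ with $P_\cB^{\,p}=F_T(S)$. The coordinates of $p$ weakly increase toward the roots, and they increase strictly along exactly the edges outside $S$. Since $T(I)$ is an ancestor of all other elements of $I$, we get $\argmax_I p=I_S$. Now use \eqref{eq:tops}.
\end{proof}

For a graph, each ascent has a tube whose top records whether that ascent was used. For a $G$-forest $T$ and an ascent $a$, put $J_a=T^a\cup\{\pa(a)\}$. The sets $T^{a'}$, for $a'$ a child of $\pa(a)$, are the components of the graph induced on $T^{\pa(a)}\setminus\{\pa(a)\}$. Since $T^{\pa(a)}$ is connected, $\pa(a)$ has a neighbor in $T^a$. So $J_a$ is a tube, and $T(J_a)=\pa(a)$.

\begin{lemma}\label{lem:distinct}
Let $T$ be a $G$-forest and let $S,S'$ be sets of ascents of $T$. An ascent $a$ lies in $S$ if and only if $T_S(J_a)<\pa(a)$. Moreover, $T_{S'}\preceq T_S$ if and only if $S'\subseteq S$.
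\end{lemma}

\begin{proof}
If $a\notin S$, then $(J_a)_S=\{\pa(a)\}$. If $a\in S$, then $(J_a)_S$ contains $a$, which is smaller than $\pa(a)$. So the first claim follows from \cref{lem:rotation}. If $S'\subseteq S$, then $T_{S'}$ is a vertex of $F_T(S)$, so $T_{S'}\preceq T_S$. Conversely, suppose $T_{S'}\preceq T_S$ and $a\in S'$. By \cref{cor:hyper}, $T_S(J_a)\leq T_{S'}(J_a)<\pa(a)$, so $a\in S$.
\end{proof}

We are ready for the main theorem, together with an intrinsic test for the spherical intervals.

\begin{theorem}\label{thm:graph}
Let $G$ be a graph on $[n]$, let $T\prec Z$ in $L_G$, and let $S$ be the set of ascents $a$ of $T$ with $Z(J_a)<\pa(a)$. Then $[T,Z]$ is the vertex set of a face of $P_G$ if and only if $Z=T_S$. In that case the face has dimension $|S|$ and $\Delta(T,Z)\simeq\Sp^{|S|-2}$. Otherwise $\Delta(T,Z)$ is contractible.
\end{theorem}

\begin{proof}
By \cref{thm:nrc}, $[T,Z]$ is the vertex set of a face $F$ exactly when $F$ has source $T$ and sink $Z$. Such a face is $F_T(S')$ for a set $S'$ of ascents with $T_{S'}=Z$, and \cref{lem:distinct} forces $S'=S$. This proves the first claim. If $Z\neq T_S$, then $\Delta(T,Z)$ is contractible by \cref{cor:hyper} and \cref{cor:mobius}. If $Z=T_S$, then \cref{lem:distinct} identifies $K^\circ(T,Z)$ with the poset of nonempty proper subsets of $S$. Hence $\Delta(T,Z)\simeq\Sp^{|S|-2}$ by \cref{cor:mobius}.
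\end{proof}

Taking Euler characteristics gives the statement conjectured in \cite{BM}.

\begin{corollary}\label{cor:conjecture}
Let $G$ be any graph on $[n]$. If $[T,Z]$ is the set of maximal tubings containing a tubing $\mathcal X$, where $\mathcal X$ contains all components of $G$, then $\mu(T,Z)=(-1)^{n-|\mathcal X|}$. On every other interval of $L_G$ the M\"obius function is $0$.
\end{corollary}

\cref{thm:contractible} also has a consequence for chains. A \textbf{flip} changes a directed path by replacing one of the two boundary paths from the source to the sink of a $2$-face with the other. Gaetz and Hersh \cite{GH} proved flip connectivity for directionally simple polytopes whose oriented graph is the Hasse diagram of a lattice, and the induction below is modeled on theirs.

\begin{corollary}\label{cor:flips}
If $P$ is max-closed and $u\prec v$, then any two directed paths from $u$ to $v$ are connected by flips.
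\end{corollary}

\begin{proof}
Use downward induction on $\langle c,u\rangle$. By induction, paths with the same first edge are connected. The first edge of any path from $u$ to $v$ lies in $K(u,v)$, and this complex is connected. So it suffices to treat first edges $E$ and $E'$ lying in a common $2$-face $F\in K(u,v)$. Extend both boundary paths of $F$ by one directed path from $\snk F$ to $v$. The resulting paths begin with $E$ and $E'$, and they differ by a flip.
\end{proof}

\section{Intervals in hypergraphic posets}\label{sec:hyper}

For a general hypergraph, (SB2) has no analogue, since many faces can share a source and a sink. This already happens for a triangle and one of its edges. We show that these faces determine the homotopy type of the interval, and then work out the answer for nestohedra and for a family of examples.

Until \cref{thm:join}, let $P$ be max-closed and let $u\prec v$ be the source and sink of some face. Abbreviate $K=K(u,v)$ and $K^\circ=K^\circ(u,v)$. Let $F_0$ be the smallest face containing $u$ and $v$, and let $d=\dim F_0$. Then $F_0$ also has source $u$ and sink $v$, and $K\setminus K^\circ$ consists of the members of $K$ containing $F_0$. Define
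\begin{align*}
\Lambda(u,v)&=\{F\in K\mid F\supsetneq F_0\},\\
A&=\{F\in K^\circ\mid F\subseteq F'\text{ for some }F'\in K\setminus K^\circ\}.
\end{align*}
The set $A$ is an ideal at $u$. The first lemma says that the part of $K^\circ$ outside $A$ can be discarded. We again follow tropical segments, this time toward the normal cone of $F_0$, and we stop just before the sink becomes $v$.

\begin{lemma}\label{lem:retract}
$\Delta(K^\circ)\simeq\Delta(A)$.
\end{lemma}

\begin{proof}
By \cref{lem:dual} it suffices to show that the inclusion $Y(A)\subseteq Y(K^\circ)$ is a homotopy equivalence. Both sets are open in $Y(K)$ by (N2). Fix $q$ with $P^q=F_0$, and let $p\in Y(K^\circ)$. By (N4), $N(u)$ is closed under $\oplus$, so $p(t)\in N(u)$ for all $t$. \cref{lem:monotone} then gives $\alpha(p(t))=u$ and $u\prec\omega(p(t))\preceq v$. Thus $p(t)\in Y(K)$ for all $t$.

We claim that
\begin{equation}\label{eq:span}
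\text{every face containing $P^p$ and $F_0$ contains $P^{p(t)}$.}
\end{equation}
Indeed, let $(i,j)\in E(u)$ and suppose $p(t)_i=p(t)_j$. If $p(t)_j=p_j$, then $p_j\leq p_i\leq p(t)_i=p_j$, so $p_i=p_j$. Otherwise $p(t)_j=q_j+t$, and in the same way $q_i=q_j$. By (N4), every edge of $P^{p(t)}$ at $u$ lies in $P^p$ or in $F_0$, which proves \eqref{eq:span}.

Consider the sets
\[
D(p)=\{t\mid p(t)\in Y(K^\circ)\},\qquad D_A(p)=\{t\mid p(t)\in Y(A)\}\subseteq D(p).
\]
The set $D(p)$ is open, and it is closed downward by \cref{lem:monotone}. It contains $t_0(p)$, and it is bounded above because $p(t)=q+t$ for large $t$. So $D(p)=(-\infty,t^*)$ for some real $t^*$, and $P^{p(t^*)}\in K\setminus K^\circ$. By (N2), all $t$ slightly smaller than $t^*$ lie in $D_A(p)$. If $t\in D_A(p)$ and $t<t'<t^*$, then \eqref{eq:span} applied to $p(t)$ in place of $p$ shows that $t'\in D_A(p)$. Hence $D_A(p)$ is a nonempty interval.

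For each $t\in\R$, the set $\{p\in Y(K^\circ)\mid t\in D_A(p)\}$ is open in $Y(K^\circ)$, and these sets form a cover. Choose a locally finite partition of unity $(\varphi_t)_{t\in\R}$ subordinate to it, and put $\tau(p)=\sum_t t\,\varphi_t(p)$. Then $\tau$ is continuous, and $\tau(p)\in D_A(p)$ since $D_A(p)$ is an interval. Define
\[
h_s(p)=p\big((1-s)\,t_0(p)+s\,\tau(p)\big),\qquad 0\leq s\leq 1.
\]
This is a homotopy of $Y(K^\circ)$ from the identity to a map into $Y(A)$. If $p\in Y(A)$, then $t_0(p)\in D_A(p)$, so $h_s(p)\in Y(A)$ for all $s$. Therefore $h_1$ is a homotopy inverse of the inclusion.
\end{proof}

The ideal $A$ is the boundary of the star of $F_0$ in $K$. For a simple polytope, it is therefore the join of the boundary of a simplex with a link. The next lemma proves the corresponding statement in general.

\begin{lemma}\label{lem:star}
$\Delta(A)\simeq\Sp^{d-2}*\Delta(\Lambda(u,v))$.
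\end{lemma}

\begin{proof}
Let $\mathcal E$ be the poset of faces $E$ with $u\in E\subsetneq F_0$. Removing its minimum $\{u\}$ leaves the face poset of the boundary of the vertex figure of $F_0$ at $u$, which is a $(d-2)$-sphere. Let $R$ be $\mathcal E\times(K\setminus K^\circ)$ with its minimum $(\{u\},F_0)$ removed. By (T4), $\Delta(R)\cong\Sp^{d-2}*\Delta(\Lambda(u,v))$.

For $F\in A$, let $\overline F$ be the smallest face containing $F$ and $F_0$. By the definition of $A$, we have $\overline F\in K\setminus K^\circ$. The map $F\mapsto(F\cap F_0,\overline F)$ is order preserving. It lands in $R$ because $F\not\supseteq F_0$ and $F\neq\{u\}$. The preimage of $R_{\preceq(E,F')}$ is
\[
\{F\mid \{u\}\subsetneq F\subseteq F',\ F\cap F_0\subseteq E\},
\]
and by (T1) it suffices to show that this poset is contractible. If $F'=F_0$, it has the maximum $E$.

Otherwise let $V$ be the vertex figure of $F'$ at $u$, and let $V_E\subsetneq V_0\subsetneq V$ be the faces corresponding to $E$ and $F_0$. Here $V_E$ may be empty. Our poset is the face poset of the complex $C$ of faces of $V$ with no vertex in $V_0\setminus V_E$. Choose affine functions $f,g\geq0$ on $V$ that vanish exactly on $V_0$ and on $V_E$, respectively. For small $\eps>0$ and much smaller $\delta>0$, the function $\ell=f-\eps g+\delta$ is negative at the vertices in $V_0\setminus V_E$ and positive at all other vertices. The faces of the nonempty polytope $V\cap\{\ell\geq0\}$ are the members of $C$, together with the two faces $W\cap\{\ell\geq0\}$ and $W\cap\{\ell=0\}$ for each face $W$ of $V$ meeting $\{\ell=0\}$. Removing these pairs in order of decreasing dimension is a sequence of elementary collapses. So $C$ is contractible.
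\end{proof}

Combining \cref{cor:mobius}, \cref{lem:retract} and \cref{lem:star} gives the general formula.

\begin{theorem}\label{thm:join}
Let $P$ be max-closed, for instance hypergraphic, and let $u\prec v$ be the source and sink of a face. If the smallest such face has dimension $d$, then
\[
\Delta(u,v)\simeq\Sp^{d-2}*\Delta(\Lambda(u,v)).
\]
\end{theorem}

For nestohedra, $\Lambda(u,v)$ will turn out to be a complex of the following kind. A \textbf{vertical path} in a rooted forest is the edge set of the path from a vertex to one of its proper ancestors. Given a family $\Pi$ of vertical paths, the \textbf{path complex} consists of the edge sets containing no member of $\Pi$. The next lemma is closely related to known results on simplicial forests, such as those in \cite{EF}, and we include a direct proof.

\begin{lemma}\label{lem:paths}
Every path complex is contractible or homotopy equivalent to a sphere of dimension at least $-1$.
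\end{lemma}

\begin{proof}
We use induction on the number of edges. If there are none, the complex $\Gamma$ is $\Sp^{-1}$. Otherwise discard the non-minimal members of $\Pi$, and take an edge $x$ whose lower end is a leaf. The vertical paths containing $x$ are nested, so at most one lies in $\Pi$. If none does, then $\Gamma$ is a cone with apex $x$.

Suppose then that $\rho\cup\{x\}\in\Pi$ with $x\notin\rho$. The faces avoiding $x$ form a path complex $\Gamma'$ of the forest with $x$ deleted. If $\rho=\emptyset$, then $\Gamma=\Gamma'$ and we are done. Otherwise $\rho$ is a nonempty face of $\Gamma'$, by minimality. Its link $\Gamma''$ in $\Gamma'$ is a path complex of the forest obtained by deleting $x$ and contracting $\rho$. Now $\Gamma$ is the union of two cones: the faces not containing $\rho$, which form a cone with apex $x$, and the star of $\rho$ in $\Gamma'$. Their intersection is $\partial\rho*\Gamma''$. By (T3), $\Gamma\simeq\Sp^{|\rho|-1}*\Gamma''$, and induction applies to $\Gamma''$.
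\end{proof}

\begin{theorem}\label{thm:nesto}
For any building set $\cB$, each open interval of $L(P_\cB)$ is contractible or homotopy equivalent to a sphere. In particular, the M\"obius function of $L(P_\cB)$ takes values in $\{-1,0,1\}$.
\end{theorem}

\begin{proof}
Let $T\prec Z$. By \cref{cor:mobius} we may assume that some face has source $T$ and sink $Z$. Let $F_T(S_0)$ be the smallest one. By \cref{lem:rotation}, $\max I_{S_0}=T(I)$ and $\min I_{S_0}=Z(I)$ for all $I\in\cB$. For $S\supseteq S_0$ we have $I_S\supseteq I_{S_0}$. So $F_T(S)$ has source $T$ and sink $Z$ if and only if $Z(I)\leq i\leq T(I)$ for all $I\in\cB$ and all $i\in I_S$.

Equivalently, $S$ contains none of the vertical paths from $i$ to $T(I)$, where $I\in\cB$ and $i\in I$ satisfies $i<Z(I)$ or $i>T(I)$. None of these paths lies in $S_0$, so they remain vertical paths after $S_0$ is contracted. Thus $F_T(S)\mapsto S\setminus S_0$ identifies $\Lambda(T,Z)$ with the poset of nonempty faces of a path complex of the contracted forest. The result follows from \cref{thm:join} and \cref{lem:paths}.
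\end{proof}

Outside nestohedra, $\Lambda(u,v)$ can be much more complicated. We will realize it as the independence complex of a bipartite graph. That such complexes model all suspensions is known from work of Nagel and Reiner \cite{NR}, and we repeat the short argument.

\begin{theorem}\label{thm:universal}
Let $\Gamma$ be a nonempty finite simplicial complex with $k$ facets. There are a hypergraph $\cH$ with edges of size at most three and elements $u\prec v$ of $L(P_\cH)$ such that $\Delta(u,v)\simeq\Sigma^{k+1}\Gamma$.
\end{theorem}

\begin{proof}
Let $\Gamma$ have vertex set $[l]$ and facets $\Gamma_1,\dots,\Gamma_k$. Take the ordered ground set
\[
a_1<\dots<a_k<a_0<x_1<\dots<x_l<b_0<b_1<\dots<b_k,
\]
and let $\cH$ consist of the sets
\[
\{a_0,x_j,b_0\}\ \ (j\in[l]),\qquad \{a_i,b_0,b_i\}\ \ (i\in[k]),\qquad \{x_j,b_i\}\ \ (i\in[k],\ j\in[l]\setminus\Gamma_i).
\]
Let $q$ have coordinate $2$ at $a_i$ and $b_i$ for $i\in[k]$, coordinate $1$ at $a_0$ and $b_0$, and coordinate $0$ at each $x_j$. Put $u=\alpha(q)$ and $v=\omega(q)$. The face $P_\cH^{\,q}$ is a box with edge directions $e_{a_i}-e_{b_i}$ for $0\leq i\leq k$, and $u,v$ are opposite corners of it. So it is the smallest face containing $u$ and $v$, and $d=k+1$.

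By \eqref{eq:tops}, a point $p$ has $\alpha(p)=u$ and $\omega(p)=v$ if and only if $p_{a_i}=p_{b_i}$ for $0\leq i\leq k$ and
\[
p_{b_i}\geq p_{b_0}\geq p_{x_j}\quad(i\in[k],\ j\in[l]),\qquad p_{b_i}>p_{x_j}\quad(i\in[k],\ j\notin\Gamma_i).
\]
For such $p$, put $U=\{i\in[k]\mid p_{b_i}=p_{b_0}\}$ and $W=\{j\in[l]\mid p_{x_j}=p_{b_0}\}$. The pair $(U,W)$ and the face $P_\cH^{\,p}$ determine each other, compatibly with inclusion. The pairs that occur are exactly those with $W\subseteq\Gamma_i$ for all $i\in U$. They form a simplicial complex $\Theta$ on $[k]\sqcup[l]$, and $\Lambda(u,v)$ is its poset of nonempty faces.

The complex $\Theta$ is the union of the full simplex $\Theta_1$ on $[l]$ and the union $\Theta_2$ of the stars of the vertices $i\in[k]$. For nonempty $U\subseteq[k]$, the intersection of the stars of the $i\in U$ is the star of the face $(U,\emptyset)$, which is a cone. So $\Theta_2$ is contractible by (T2). Since $\Theta_1\cap\Theta_2=\Gamma$, (T3) gives $\Theta\simeq\Sigma\Gamma$. By \cref{thm:join}, $\Delta(u,v)\simeq\Sp^{k-1}*\Sigma\Gamma=\Sigma^{k+1}\Gamma$.
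\end{proof}

\begin{corollary}
The M\"obius functions of hypergraphic posets are unbounded, and every finite abelian group occurs in the integral homology of an open interval of a hypergraphic poset. Both statements hold already for edges of size at most three.
\end{corollary}

We close with the scope of \cref{def:maxclosed}.

\begin{remark}
The quotientopes of Pilaud and Santos \cite{PS}, whose posets are the lattice quotients of weak order, are also max-closed. Associate to a permutation $\sigma$ the cone $p_{\sigma_1}<\dots<p_{\sigma_n}$. The permutation of $p+\eps c$ inverts $a<b$ exactly when $p_a\geq p_b$. The congruence classes weakly above a given class form an upper interval of weak order, and those weakly below form a lower interval. So each set in \cref{def:maxclosed} is defined by inequalities of the forms $p_a\geq p_b$ and $p_a<p_b$, and is closed under $\oplus$. By \cref{lem:sum}, \cref{cor:mobius} and \cref{thm:join} therefore apply to all Minkowski sums of quotientopes and hypergraphic polytopes.
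\end{remark}

\begin{example}\label{ex:matroid}
Some hypothesis on $P$ is necessary. Let $P$ be the base polytope of the rank three matroid on $[6]$ whose only non-bases are $146$ and $235$. A directed edge replaces one element of a basis by a smaller one. Hence the open interval from $246$ to $135$ consists of the two chains $245\prec145$ and $236\prec136$, with no relations between them, and it is not contractible. The midpoint of the vertices $246$ and $135$ is $(\frac12,\dots,\frac12)$, which lies in the relative interior of $P$. So the only face containing both is $P$ itself, whose source is $456$. Thus \cref{cor:mobius} fails for this generalized permutahedron.
\end{example}

\end{document}
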